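\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{A short proof of the Brookes--Groves theorem on strongly holonomic modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{defin}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coroll}[lemma]{Corollary}
\newtheorem*{thm*}{Theorem}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}
\maketitle

\section{Introduction}

A quantum torus is a twisted group algebra $FA$ of a free abelian group $A$
of finite rank over a field $F$. Suppose that its centre is $F$, and consider
the non-zero finitely generated modules which are torsion-free over every
commutative subalgebra $FX$ with $X\le A$. Brookes \cite{Br} proved that their
Gelfand--Kirillov dimension is at least half the rank of $A$. Those attaining
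the bound are called {\it strongly holonomic}. Brookes and Groves met them in
the study of finitely presented abelian-by-nilpotent groups, and showed in
Theorem 4.2 of \cite{BG} that they exist only over very special quantum tori.
We give a short and self-contained proof of that result.

\begin{thm*}[Theorem \ref{main}]
If $FA$ has a strongly holonomic module $M$, then some direct sum
$A_1\oplus\dots\oplus A_t$ has finite index in $A$, where the algebras $FA_i$
commute with one another, have centre $F$, and are defined by 2-cocycles whose
images are pairwise non-commensurable infinite cyclic groups. Every non-zero
finitely generated $FA_i$-submodule of $M$ is strongly holonomic.
\end{thm*}

Two earlier proofs are known to us, and both rest on the geometric invariant
$\Delta(M)$ developed in \cite{BGI,BGII}. The original one uses the polyhedral
structure of $\Delta(M)$, its non-generic points and a description of its
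local cones, followed by an inductive analysis of alternating bilinear maps.
Gupta \cite{Gu} gave a second proof of the decomposition of $FA$. He replaced
the step involving local cones by an algebraic argument, but still needed the
carrier spaces and non-generic points of $\Delta(M)$, and an induction on the
rank.

The proof below needs neither the theory of $\Delta(M)$ nor an induction on
the rank. Beyond basic facts on Noetherian domains, it uses only unique
factorisation in Laurent polynomial rings and the Dieudonn\'e determinant. The
idea is to look for {\it thin} elements of $A$, those whose centraliser has
corank at most one. An extremal choice gives a subgroup $X$ of half the rank,
with $FX$ commutative, such that $\bar a$ fails to act integrally over $FX$
unless $a$ has a non-zero multiple in $X$. On the other hand, if $a$
centralises the thin elements of $X$, then intersecting a module of fractions
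with one of its translates shows that $\bar a$ does act integrally. So $X$ has
many thin elements. A determinant supplies a commuting complement to $X$, and
the decomposition is read off from dual bases.

Several of the ingredients are old. In Lemma \ref{order}, the Euclidean
argument is that of Bieri and Strebel \cite{BS}, the quotient $N$ is a trailing
coefficient module in the manner of \cite{BGII}, and part (2) follows Lemma 2.5
of \cite{BG}. The case $C=0$ of Proposition \ref{det} is essentially Theorem 3
of \cite{Br}. The use of determinants to produce commuting monomials goes back
to Aljadeff and Ginosar \cite{AG}, and Gupta applied it to this problem with
$FC$ commutative. By allowing $FC$ to be non-commutative we obtain the
assertion about submodules from the same calculation. Lemma \ref{simple} is
also in \cite[Section 4]{Gu}. The main step, Lemma \ref{key}, is modelled on
the Ore--Sato theorem on hypergeometric terms, in which only prime factors with
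a stabiliser of corank one matter; see \cite[Section 2.1]{Am}, and \cite{CFFL}
for the $q$-analogue. We have not seen that lemma, or this use of it, elsewhere.

Section 2 fixes notation, Section 3 contains two results valid for every
quantum torus, and the theorem is proved in Section 4. Section 5, which the
proof does not use, reconciles the two definitions of `strongly holonomic'
that appear in \cite{BG}.

\section{Definitions and preliminary results}

We write $A$ additively and put $n=\rank A$. The {\it corank} of a subgroup $B$
is $\rank(A/B)$. The algebra $FA$ has an $F$-basis of units $\bar a$ $(a\in A)$,
with $\bar 0=1$ and $\bar a\bar b\in F^\times\,\overline{a+b}$. The scalars
which occur here form the defining 2-cocycle. As usual we are free to rescale
the basis, which changes the cocycle by a coboundary. The {\it support} of an
element is the set of $a$ for which $\bar a$ has non-zero coefficient, and for
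$C\le A$ the elements supported in $C$ form the subalgebra $FC$. This is a
Noetherian domain whose units are the {\it monomials} $\mu\bar c$, with
$\mu\in F^\times$ and $c\in C$ (see \cite{MP}). Modules are right modules.

Define $[a,b]\in F^\times$ and the automorphism $\sigma_b$ of $FA$ by
$$\bar a\bar b=[a,b]\,\bar b\bar a,\qquad
\sigma_b(\alpha)=\bar b^{-1}\alpha\bar b .$$
The pairing $[\ ,\ ]$ is alternating and bimultiplicative. We have
$\sigma_b(\bar a)=[a,b]\bar a$, so $\sigma_b$ preserves supports. We say that
$b$ {\it centralises} $a$ if $[a,b]=1$. The subgroup of $F^\times$ generated by
the $[x,y]$ with $x,y\in X$ is written $[X,X]$, and a subgroup $X$ is
{\it isotropic} if $[X,X]=1$. In that case $FX$ is a commutative Laurent
polynomial ring, and so has unique factorisation.

The centre of $FA$ is spanned by the central monomials. If the centraliser of
$a$ has finite index $k$, then $\overline{ka}$ is central. Hence
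\begin{equation}\label{centre}\parbox{11cm}{if $FA$ has centre $F$, then the
centraliser of each non-zero element of $A$ has infinite index.}\end{equation}

Let $C\le A$ and let $D$ be the division ring of fractions of $FC$. Each
$\sigma_b$ extends to $D$. For an $FA$-module $M$ put $M_C=M\otimes_{FC}D$. The
functor $M\mapsto M_C$ is exact, and $FA$ acts on the $D$-space $M_C$ by
$(v\otimes d)\bar b=v\bar b\otimes\sigma_b(d)$. We call $e\in M$ {\it $C$-free}
if its annihilator in $FC$ is zero, or equivalently if $e\otimes1\ne0$. We shall
write $e$ for $e\otimes 1$.

As in \cite{BG}, the {\it dimension} $\dim M$ of a non-zero module is the
greatest rank of a subgroup $C$ for which $M$ has a $C$-free element. It
cannot increase on passing to a submodule or a quotient. For finitely generated
modules it agrees with the Gelfand--Kirillov dimension \cite{BGI}, though we
shall not need this.

Finally we recall Dieudonn\'e's theorem \cite{Di}. For a division ring $D$, the
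group $GL_r(D)$ is generated by elementary transvections and diagonal matrices,
and there is a homomorphism $\det$ from $GL_r(D)$ to the abelianisation of
$D^\times$ which kills the transvections and sends a diagonal matrix to the
class of the product of its diagonal entries.

\section{Orderings and determinants}

In this section the centre of $FA$ is arbitrary. We fix a cyclic module $M=eFA$
and a subgroup $C$ such that $e$ is $C$-free, and we keep the notation $D$. For
a subset $X$ of $A$ put
$$M(X)=\sum_{x\in X}e\bar xD\subseteq M_C,$$
so that $M(X)\bar b=M(X+b)$. An ordering of a group will mean a total ordering
which is invariant under translation.

\begin{lemma}\label{order}
There are a subgroup $B\supseteq C$ and an ordering of $A/B$ with the following
properties, where $P$ is the set of elements of $A$ with positive image:
\begin{enumerate}
\item $e\notin M(P)$;
\item $e$ is $(C+C')$-free for each subgroup $C'$ with $C'\cap B=0$, and so
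$\rank(A/B)\le\dim M-\rank C$;
\item $N=M(B\cup P)/M(P)$ has finite, non-zero dimension over $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (1) holds when $B=A$ and $P$ is empty. Among all choices for which it
holds, take one with $\rank B$ least.

Suppose that $e\alpha=0$ with $0\ne\alpha\in F(C+C')$. Multiplying $\alpha$ on
the right by a monomial, we arrange that the least element of the image of
$\Supp\alpha$ in $A/B$ is $0$. Then $\alpha=\alpha_0+\alpha_1$, where
$\alpha_0\neq0$ is supported in $(C+C')\cap B=C$ and $\alpha_1$ is supported in
$P$. So $e=-e\alpha_1\alpha_0^{-1}\in M(P)$, contrary to (1). Since $A/B$ is
torsion-free, we may take $C'$ to be a complement to $B$, and (2) follows.

The space $N$ is an $FB$-module. It is spanned by the elements $\epsilon\bar b$
$(b\in B)$, where $\epsilon\neq0$ is the image of $e$, and $\epsilon\bar bD$
depends only on $b+C$. Give $(B/C)\otimes\mathbb R$ an inner product and measure
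elements of $B$ by their images there. Only finitely many cosets of $C$ have
length below any given bound. Call $b$ {\it reduced} if $\epsilon\bar b$ is not
in the $D$-span of the $\epsilon\bar{b}'$ with $|b'|<|b|$. By induction on
length, the $\epsilon\bar b$ with $b$ reduced span $N$. So if $N$ has infinite
dimension, there are reduced elements $b_k$ with $|b_k|\to\infty$, and we may
suppose that $b_k/|b_k|$ tends to a unit vector $u$.

The homomorphism $\chi:B\to\mathbb R$ given by $\chi(b)=-\langle u,b\rangle$ is
non-zero and vanishes on $C$. Its kernel has smaller rank than $B$, and
$P\cup\{b\in B:\chi(b)>0\}$ defines an ordering of $A/\ker\chi$. By minimality,
(1) fails for this ordering. Hence there are $s_1,\dots,s_l\in B$ with
$\langle u,s_i\rangle<0$ and $\epsilon\in\sum_i\epsilon\bar s_iD$. It follows that
$$\epsilon\bar b_k\in\sum_i\epsilon\,\overline{b_k+s_i}\,D .$$
But $|b_k+s_i|^2-|b_k|^2=2\langle b_k,s_i\rangle+|s_i|^2$ tends to $-\infty$ for
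each $i$. So $b_k$ is not reduced when $k$ is large, a contradiction.
\end{proof}

\begin{coroll}\label{finite}
If $\rank C=\dim M$, then $M_C$ has finite dimension over $D$.
\end{coroll}

\begin{proof}
By (2) we have $B=A$, and so $N=M_C$.
\end{proof}

\begin{prop}\label{det}
The group $B$ of Lemma \ref{order} has a subgroup $E$ such that
$$E\cap C=0,\qquad [E,E]\subseteq[C,C],\qquad
\rank E=\rank B-\rank C\ge n-\dim M .$$
\end{prop}

\begin{proof}
The monomials of $FC$, taken modulo $[C,C]$, form an abelian group $\Gamma$. Fix
an ordering of $C$. Taking the leading term is a multiplicative map from
$FC\setminus\{0\}$ to $\Gamma$, so it extends to a homomorphism
$D^\times\to\Gamma$. This commutes with every $\sigma_b$, since $\sigma_b$
preserves supports. Let $r=\dim_DN$. Composing with $\det$ gives a homomorphism
$\delta:GL_r(D)\to\Gamma$. It too commutes with every $\sigma_b$, as we see by
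checking on transvections and diagonal matrices.

Choose a $D$-basis $v_1,\dots,v_r$ of $N$. For $b\in B$ define $T_b\in GL_r(D)$
by $v_j\bar b=\sum_iv_i(T_b)_{ij}$, and let $c_b\in C$ be such that
$\delta(T_b)$ is represented by a scalar multiple of $\overline{c_b}$. For
$a,b\in B$, the relation $\bar a\bar b=[a,b]\bar b\bar a$ reads
$$T_b\,\sigma_b(T_a)=[a,b]\;T_a\,\sigma_a(T_b).$$
Applying $\delta$ and cancelling $\delta(T_a)\delta(T_b)$ gives
$[c_a,b]\equiv[a,b]^r[c_b,a]$ modulo $[C,C]$. Therefore
$$[ra-c_a,\,rb-c_b]=\bigl([a,b]^r\,[c_b,a]\,[c_a,b]^{-1}\bigr)^r\,[c_a,c_b]
\in[C,C].$$
Let $E$ be generated by the elements $rb-c_b$, where $b$ runs through a maximal
subset of $B$ that is independent modulo $C$. The inequality for $\rank E$ is
part (2) of Lemma \ref{order}.
\end{proof}

\section{Strongly holonomic modules}
\subsection{Preliminaries}

The following is the definition used in Section 4 of \cite{BG}.

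\begin{defin}\label{hol}
Let $FA$ have centre $F$. A non-zero finitely generated $FA$-module $M$ is
{\rm strongly holonomic} if $\rank A=2\dim M$ and $M$ is $FX$-torsion-free for
every isotropic subgroup $X$.
\end{defin}

\begin{thm}[Brookes and Groves]\label{main}
If $FA$ has a strongly holonomic module $M$, then some direct sum
$A_1\oplus\dots\oplus A_t$ has finite index in $A$ and satisfies the following:
\begin{enumerate}
\item $FA_i$ and $FA_j$ commute for $i\ne j$;
\item each $FA_i$ has centre $F$;
\item each $FA_i$ is defined by a 2-cocycle whose image is an infinite cyclic
subgroup $\langle\theta_i\rangle$ of $F^\times$;
\item $\langle\theta_i\rangle\cap\langle\theta_j\rangle=1$ for $i\ne j$.
\end{enumerate}
Moreover, every non-zero finitely generated $FA_i$-submodule of $M$ is strongly
holonomic.
\end{thm}

For the rest of this section $M$ is strongly holonomic of dimension $m$, so that
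$n=2m$. The definitions show that isotropic subgroups have rank at most $m$.
Apply Lemma \ref{order} and Proposition \ref{det}, with $C=0$, to any non-zero
cyclic module of dimension at most $m$. Then $E$ is isotropic and
$\rank E=\rank B\ge m$. Thus, for such a module,
\begin{equation}\label{lagr}
\text{$B$ has rank $m$ and has an isotropic subgroup of finite index.}
\end{equation}

\begin{lemma}\label{simple}
$M$ has a simple submodule.
\end{lemma}

\begin{proof}
Fix a basis of $A$. For a module $N$, let $\rho(N)$ be the sum of the vector
space dimensions of the $N_C$, as $C$ runs over the subgroups generated by $m$
of the basis elements. Then $\rho$ is additive on short exact sequences.

Let $N$ be non-zero and cyclic, with $\dim N\le m$. If $N_C\ne0$ then the
generator is $C$-free, so $\rho(N)$ is finite by Corollary \ref{finite}. One of
our subgroups $C$ meets the group $B$ of (\ref{lagr}) trivially, so $\rho(N)>0$
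by Lemma \ref{order}(2). Hence a non-zero cyclic submodule of $M$ with $\rho$
least has no proper non-zero cyclic submodule, and is simple.
\end{proof}

We fix a simple submodule $S$ of $M$ and a non-zero element $e$ of $S$.

\subsection{Thin elements}

\begin{defin}
An element of $A$ is {\rm thin} if its centraliser has corank at most one.
\end{defin}

\begin{lemma}\label{key}
Let $X$ be an isotropic subgroup of rank $m$, and put $R=FX$. If $a\in A$
centralises every thin element of $X$, then $e\in\sum_{j>0}e\bar a^jR$.
\end{lemma}

\begin{proof}
For a prime element $p$ of $R$, let $H_p$ be the stabiliser in $A$ of the ideal
$pR$. We claim that $H_p+\mathbb Za$ has infinite index in $A$. We may assume
that $0\in\Supp p$. Then $\sigma_g(p)$ has the same support and constant term as
$p$, so it is an associate of $p$ only if it equals $p$. Thus $H_p$ is the
centraliser of $\Supp p$. If the claim fails, then $H_p$ has corank at most one,
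so the elements of $\Supp p$ are thin and $a\in H_p$. But then $H_p$ itself has
finite index, and (\ref{centre}) gives $\Supp p=\{0\}$. This is impossible, as
$p$ is not a unit.

Since $S$ is $R$-torsion-free, it embeds in $S_X$. By Corollary \ref{finite},
this space has finite dimension over the field of fractions of $R$. Let $L$ be
the $R$-span of a basis chosen from $S$. Choose $f\ne0$ in $R$ with
$L\bar a+L\bar a^{-1}\subseteq Lf^{-1}$, and let $U$ be the multiplicative monoid
generated by the $\sigma_{ka}(f)$ with $k\in\mathbb Z$. Then $LU^{-1}$ is a
module over $R'=F(X+\mathbb Za)$.

Let $p$ and $p'$ be prime factors of $f$. The elements $g\in A$ such that
$\sigma_{g+ka}(p)$ is an associate of $p'$ for some $k$ lie in a single coset of
$H_p+\mathbb Za$. By the claim, this coset lies in an affine hyperplane of
$A\otimes\mathbb Q$, and finitely many hyperplanes cannot cover $A$. So we can
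choose $g$ such that every element of $\sigma_g(U)$ is coprime to every element
of $U$. Choose $h\ne0$ in $R$ with $L\bar g\subseteq Lh^{-1}$, and put
$$Q=S\cap LU^{-1}\cap(LU^{-1})\bar g .$$
This is an $R'$-module. It is non-zero because it contains $L\cap L\bar g$. As
$L$ is free over $R$, unique factorisation gives
$$Qh\subseteq LU^{-1}\cap L\,\sigma_g(U)^{-1}=L .$$
Thus $Q$ is finitely generated over $R$.

Each translate $Q\bar b$ is again an $R'$-module which is finitely generated over
$R$. As $S$ is simple, $e$ lies in a finite sum of these translates, so $eR'$ is
a Noetherian $R$-module. Hence $e\bar a^{-k}\in\sum_{j>-k}e\bar a^jR$ for some
$k$, and we multiply by $\bar a^k$.
\end{proof}

\begin{prop}\label{basis}
There are $x_1,\dots,x_m,y_1,\dots,y_m\in A$, freely generating a subgroup of
finite index, such that each $q_j=[x_j,y_j]$ has infinite order and
$$[x_j,x_k]=[y_j,y_k]=[x_j,y_k]=1\qquad(j\ne k).$$
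\end{prop}

\begin{proof}
Let $B$ and $P$ be given by Lemma \ref{order} for $S=eFA$ and $C=0$. By
(\ref{lagr}), $B$ has rank $m$ and contains an isotropic subgroup $X$ of rank
$m$. Since $e$ is $X$-free, Proposition \ref{det} with $C=X$ provides an
isotropic subgroup $Y$ of rank $m$ with $X\cap Y=0$.

Suppose that some $a\notin B$ centralises the thin elements of $X$. Changing its
sign if necessary, we have $a\in P$. Then $ja+X\subseteq P$ for all $j>0$, and
Lemma \ref{key} contradicts Lemma \ref{order}(1). So the common centraliser of
the thin elements of $X$ lies in $B$, and has corank at least $m$.

Finitely many of these thin elements generate the same subgroup as all of them,
and each has a centraliser of corank at most one. We can therefore select $m$ of
them, $x_1,\dots,x_m$, whose common centraliser $Z$ has corank $m$. As $Z$
contains $X$ and has the same rank, $Z\cap Y=0$.

For each $j$, the common centraliser of the $x_k$ with $k\ne j$ has corank at
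most $m-1$, so it contains a non-zero element $y_j$ of $Y$. No non-zero multiple
of $y_j$ lies in $Z$, so $q_j$ has infinite order. The stated relations now
hold. Pairing a linear relation among the $2m$ elements with each $x_j$ and
$y_j$ shows that it is trivial.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Take $x_j$, $y_j$ and $q_j$ from Proposition \ref{basis}. Divide the indices into
classes $J_1,\dots,J_t$, putting $j$ and $k$ together when
$\langle q_j\rangle\cap\langle q_k\rangle\ne1$. Let $\theta_i$ generate the
infinite cyclic group $\bigcap_{j\in J_i}\langle q_j\rangle$. Replacing each $y_j$
by a non-zero multiple, we may assume that $q_j=\theta_i$ for all $j\in J_i$. Let
$A_i$ be generated by the $x_j$ and $y_j$ with $j\in J_i$, and put $m_i=|J_i|$.

Statements (1), (2) and (4) are immediate. For (3), use the basis of $FA_i$
consisting of the products $\prod_{j\in J_i}\bar x_j^{k_j}\bar y_j^{l_j}$. The
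value of the cocycle at the exponents $(k,l)$ and $(k',l')$ is
$\theta_i^{-\sum l_jk_j'}$, so its image is $\langle\theta_i\rangle$.

Now let $N$ be a non-zero finitely generated $FA_i$-submodule of $M$. It inherits
the condition on torsion from $M$. The $x_j$ with $j\in J_i$ generate an
isotropic subgroup, so $\dim N\ge m_i$. It remains to show that if $C\le A_i$ and
$v\in N$ is $C$-free, then $\rank C\le m_i$.

Proposition \ref{det}, applied to $vFA$, gives a subgroup $E$ of rank at least
$m$ with $E\cap C=0$ and $[E,E]\subseteq\langle\theta_i\rangle$. By (4), the
elements $\theta_1,\dots,\theta_t$ span distinct lines in $[A,A]\otimes\mathbb Q$.
So there is a homomorphism $\nu:[A,A]\to\mathbb Q$ which kills $\theta_i$ but no
other $\theta_k$. The alternating form $\nu([a,b])$ on $A\otimes\mathbb Q$ has
radical $A_i\otimes\mathbb Q$ and vanishes on $E\times E$. The quotient by the
radical is a symplectic space of dimension $2(m-m_i)$, in which the image of $E$
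therefore has rank at most $m-m_i$. Hence $\rank(E\cap A_i)\ge m_i$. As
$E\cap C=0$ and $\rank A_i=2m_i$, we conclude that $\rank C\le m_i$. \qed

\section{Impervious modules}

A non-zero $FA$-module is {\it impervious} if none of its non-zero submodules is
induced from a subalgebra $FB$ with $B$ of infinite index. The introduction of
\cite{BG} defines strongly holonomic modules with this property in place of the
condition on torsion. The two definitions agree, so Theorem \ref{main} holds
with either. The `only if' part below is Theorem 4 of \cite{Br}; we include an
argument for completeness.

\begin{prop}
Let $FA$ have centre $F$, and let $M$ be a non-zero finitely generated module of
dimension $m$, where $\rank A=2m$. Then $M$ is impervious if and only if it
satisfies Definition \ref{hol}.
\end{prop}

\begin{proof}
Suppose that $M$ is impervious but has torsion over a commutative subalgebra
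$R=FX$. Let $I\ne0$ be maximal among the annihilators in $R$ of non-zero
elements, let $H$ be its stabiliser in $A$, and let $N=\{v\in M:vI=0\}$. Every
non-zero element of $N\bar g$ has annihilator $\sigma_g(I)$. These ideals are
pairwise incomparable as $g$ runs over a transversal for $H$. So the sum of the
corresponding $N\bar g$ is direct: a shortest relation could be shortened by an
element of $R$ which kills its last term but not its first. Thus $N\cdot FA$ is
induced from $FH$, and $H$ has finite index. Take a non-zero $\alpha\in I$ with
support as small as possible and containing $0$. For $g\in H$, the element
$\sigma_g(\alpha)-\alpha$ of $I$ has smaller support and so vanishes. By
(\ref{centre}), $\alpha$ is a non-zero scalar, which is absurd.

Conversely, let $M$ satisfy Definition \ref{hol} and contain $N\otimes_{FB}FA$,
where we may take the $FB$-module $N\ne0$ to be cyclic. A $C$-free element of
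$N$, with $C\le B$, is $(C+C')$-free whenever $C'\cap B=0$. Hence
$\dim N\le m-\rank(A/B)$. Proposition \ref{det}, applied over $FB$ with $C=0$,
gives an isotropic subgroup $E\le B$ of rank at least $\rank B-\dim N\ge m$. As
$N$ is $FE$-torsion-free, $\dim N\ge m$. So $B$ has finite index.
\end{proof}

\end{document}
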